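\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bfb}{\mathbf b}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A Criterion for Barron Maximal Regularity]{Fractional Parabolic Equations with Variable Principal Part in Spectral Barron Spaces: A Criterion for Maximal Regularity}
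\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize maximal regularity in anisotropic spectral Barron spaces for parabolic equations of any order $\gamma>0$ whose principal symbol depends on time and space.
Solutions gain one temporal and $\gamma$ spatial derivatives if and only if the resolvents of the frozen principal symbol satisfy a bound in the Fourier--Stieltjes norm.
Both implications are quantitative and do not involve the dimension.
The coefficients need only be as regular as the forcing, and no smallness is imposed.
For constant-plus-Barron, periodic, and ridge-type coefficients, the criterion reduces to uniform ellipticity.
This extends the theorem of Choi, Lim, Seo, Sim, and Song from the fractional Laplacian to variable principal parts, and it admits large drifts at the critical order $\gamma=1$.
A version for coefficients that are merely continuous in time strengthens the one-derivative estimate of Ji and Wang.

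Two examples mark the limits of the theory.
If $\gamma<1$, every nonzero smooth compactly supported drift causes a loss of at least $(1-\gamma)d/2$ Barron derivatives.
For every $\gamma$, the optimal constant can grow exponentially with $d$ while the ellipticity constant and the coefficient norms stay fixed.
As an application, we solve analytic fully nonlinear parabolic equations locally in time for arbitrary Barron data of order $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and motivation}

Let $T,\gamma>0$ and $d\geq1$. This paper concerns the initial-value problem
\begin{equation}\label{eq:PDE}
\begin{cases}
Lv:=\partial_tv+p(t,x,D)v+r(t,x,D)v=f&\text{in }(0,T)\times\R^d,\\
v(0,\cdot)=v_0&\text{in }\R^d,
\end{cases}
\end{equation}
with principal symbol
$$
p(t,x,\xi)=|\xi|^\gamma a(t,x,\xi/|\xi|),\qquad p(t,x,0)=0,
$$
and a symbol $r$ of order less than $\gamma$. We write $\Delta^{\gamma/2}$ for the multiplier $-|\xi|^\gamma$.

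Spectral Barron norms are weighted $L^1$ norms of the Fourier transform. They bound the error of approximation by shallow neural networks, so one wants Barron estimates for solutions with constants that are uniform in $d$.
For the equation
\begin{equation}\label{eq:old}
\partial_tv=\Delta^{\gamma/2}v+(\bfb\cdot\nabla v)\mathbf 1_{\{\gamma>1\}}+cv+f
\end{equation}
and $s\geq0$, Choi, Lim, Seo, Sim, and Song \cite[Theorem~1.3]{CLSSS} proved such an estimate in the form
\begin{equation}\label{eq:gain}
v_0\in\cB^{\gamma+s}(\R^d),\quad f\in\cB^{s/\gamma,s}(T)
\qquad\Longrightarrow\qquad v\in\cB^{1+s/\gamma,\gamma+s}(T).
\end{equation}
In \eqref{eq:old} one has $a\equiv1$. This excludes variable diffusion, and it excludes a drift when $\gamma=1$, since the drift then belongs to the principal part.
Our aim is to determine the symbols $a$ for which \eqref{eq:gain} holds, and the families of symbols for which it holds uniformly in $d$.

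There are two obstacles. The usual freezing of coefficients relies on a partition of unity in $\R^d$, whose cost grows with $d$, and a small oscillation does not give a small Barron norm. In addition, the explicit extension of the semigroup to $t<0$, by which the initial condition is imposed in \cite{CLSSS}, uses the fact that the principal part is a Fourier multiplier.

\subsection{Main results}

Fix $s\geq0$ and put $\sigma:=s/\gamma$. For $y=(t,x)$ and $\zeta=(\tau,\xi)$ in $\R^{d+1}$, let
$$
e_\zeta(y):=\ee^{\ii y\cdot\zeta},\qquad \rho(\zeta):=|\tau|+|\xi|^\gamma .
$$
For $\alpha\geq0$, the space $\cM^\alpha$ consists of the functions $u=\int e_\zeta\dd\hat u(\zeta)$, with $\hat u$ a complex Borel measure, such that
$$
\|u\|_\alpha:=\int(1+\rho)^\alpha\dd|\hat u|<\infty .
$$
Let $X^\alpha$ be the subspace on which $\hat u$ is absolutely continuous. Let $X^\alpha(T)$ be the Banach space of restrictions of elements of $X^\alpha$ to $[0,T]\times\R^d$, with the quotient norm $\|\cdot\|_{\alpha;T}$.
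The elements of $\cM^\alpha$ that do not depend on $t$ form $\cM^\alpha_x$, and those among them whose measure has a density on $\R^d$ form $X^\alpha_x$. In the notation of \cite{CLSSS},
$$
X^\sigma(T)=\cB^{s/\gamma,s}(T),\qquad
X^{1+\sigma}(T)=\cB^{1+s/\gamma,\gamma+s}(T),\qquad
X_x^{\alpha}=\cB^{\gamma\alpha}(\R^d).
$$
Up to constants depending only on the indices, the space--time and spatial norms used there are $(2\pi)^{d+1}$ and $(2\pi)^d$ times ours.

\begin{assumption}\label{ass}
The maps $\Sph\ni\omega\mapsto a(\cdot,\omega)$ and $\R^d\ni\xi\mapsto r(\cdot,\xi)$ are continuous with values in $\cM^\sigma$. For some $M\geq1$ and $0<\delta\leq\min\{1,\gamma\}$,
\begin{equation}\label{eq:bounds}
\|a(\cdot,\omega)\|_\sigma\leq M,\qquad
\|a(\cdot,\omega)-a(\cdot,\omega')\|_\sigma\leq M|\omega-\omega'|^\delta,\qquad
\|r(\cdot,\xi)\|_\sigma\leq M(1+|\xi|)^{\gamma-\delta}.
\end{equation}
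Finally, $\re a(t,x,\omega)\geq0$ for $0\leq t\leq T$.
\end{assumption}

Coefficients given in $\C+X^\sigma(T)$ are understood to be extended to $\R^{d+1}$. No sign condition is placed on the extension.
For $u\in\cM^0$ and $h>0$, put
$$
\mu_u(h):=\int\min\{1,h|\zeta|\}\dd|\hat u|(\zeta).
$$
We fix a bounded nondecreasing function $\mu$ with $\mu(0+)=0$ and $\mu_{a(\cdot,\omega)}\leq\mu$ for all $\omega$. It exists by dominated convergence and compactness of $\Sph$.
If $s>0$, one may take $\mu(h)=M\min\{1,2h^{\min\{1,s,\sigma\}}\}$, because $|\zeta|\leq2(1+\rho)^{\max\{1,1/\gamma\}}$. Thus $\mu$ is a separate parameter only when $s=0$.

\subsubsection{\textbf{The criterion for maximal regularity.}}
Define
\begin{equation}\label{eq:kappa}
\kappa(a):=\sup_{t\in[0,T],\ \omega\in\Sph,\ \tau\in\R}
\left\|\frac{1+\ii\tau}{\ii\tau+a(t,\cdot,\omega)}\right\|_0\in[1,\infty].
\end{equation}
The norm is taken to be infinite if the denominator is not invertible in $\cM^0_x$. Note that $\kappa(a)$ involves only time slices of $a$, and no derivatives.

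\begin{thm}[Characterization of maximal regularity]\label{thm:main}
Let $d\geq1$, $T,\gamma>0$, and $s\geq0$, and let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(i)] Suppose that $\kappa(a)\leq\kappa<\infty$. For all $v_0\in X_x^{1+\sigma}$ and $f\in X^\sigma(T)$, problem \eqref{eq:PDE} has exactly one solution $v\in X^{1+\sigma}(T)$, and
\begin{equation}\label{eq:est}
\|v\|_{1+\sigma;T}\leq K\bigl(\|v_0\|_{1+\sigma}+\|f\|_{\sigma;T}\bigr).
\end{equation}
Here $K=K(T,\gamma,s,\delta,M,\mu,\kappa)$ does not depend on $d$.
\item[(ii)] Conversely, suppose that $\|v\|_{1+\sigma;T}\leq K\|Lv\|_{\sigma;T}$ for all $v\in X^{1+\sigma}(T)$ with $v(0,\cdot)=0$. Then
\begin{equation}\label{eq:converse}
\kappa(a)\leq3+(1+2M)^{1+\sigma}K .
\end{equation}
\end{enumerate}
\end{thm}

By the open mapping theorem, unique solvability in these spaces is therefore equivalent to $\kappa(a)<\infty$. For a family of equations in varying dimensions that share $T,\gamma,s,\delta,M,\mu$, estimate \eqref{eq:est} is uniform exactly when $\kappa(a)$ is bounded.
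The theorem of \cite{CLSSS}, including its uniformity in $d$, is the case $a\equiv1$, $r=-\ii\bfb\cdot\xi\,\mathbf 1_{\{\gamma>1\}}-c$, where $\kappa=1$ and $\mu=0$.

For a large class of coefficients the criterion can be checked pointwise. Given a linear subspace $V\subset\R^d$, let $A_V$ be the set of functions $x\mapsto\int_V\ee^{\ii x\cdot\xi}h(\xi)\dd\xi$ with $h\in L^1(V)$, where $A_{\{0\}}=\C$. Let $\cW$ be the closed linear span in $\cM_x^0$ of all products $\ee^{\ii x\cdot\eta}g(x)$ with $\eta\in\R^d$, $g\in A_V$, and $V$ arbitrary.
This algebra contains $\C+\cB^0(\R^d)$, all absolutely convergent periodic or almost periodic Fourier series, and all ridge functions with profile in $\cB^0(\R)$.

\begin{corollary}[Uniformly elliptic operators]\label{cor:elliptic}
Let Assumption~\ref{ass} hold, and let $a(t,\cdot,\omega)\in\cW$ for all $t\in[0,T]$ and $\omega\in\Sph$. Then \eqref{eq:PDE} is uniquely solvable as in Theorem~\ref{thm:main}(i) if and only if
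$$
\inf_{[0,T]\times\R^d\times\Sph}\re a>0 .
$$
\end{corollary}

In particular, \eqref{eq:gain} holds for every $s\geq0$ for the equations
\begin{align}
\partial_tv&=\textstyle\sum_{j,k}a_{jk}\partial_j\partial_kv+\bfb\cdot\nabla v+cv+f&&(\gamma=2),\notag\\
\partial_tv&=a_0\Delta^{\gamma/2}v+(\bfb\cdot\nabla v)\mathbf 1_{\{\gamma\geq1\}}+cv+f&&(\gamma>0),\label{eq:example}
\end{align}
with real coefficients in $\R+\cB^{s/\gamma,s}(T)$ of any size, provided that $(a_{jk})$ is uniformly positive definite and $\inf a_0>0$. The order $\gamma=1$ is allowed in \eqref{eq:example} because there $a=a_0-\ii\bfb\cdot\omega$ has real part $a_0$.

\begin{rem}[Large coefficients with dimension-free constants]
Let $a_*(t,z)$ be a fixed elliptic coefficient on $\R\times\R^k$ as in Corollary~\ref{cor:elliptic}, and let $\Pi:\R^d\to\R^k$ be linear. Composition with $\Pi$ does not increase $\|\cdot\|_0$. By a Neumann series, $a=a_*(t,\Pi x)+a_1(t,x,\omega)$ satisfies $\kappa(a)\leq2\kappa(a_*)$ in every dimension if $\sup_\omega\|a_1(\cdot,\omega)\|_0\leq1/(2\kappa(a_*))$. The oscillation of $a_*$ is unrestricted.
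\end{rem}

The same condition gives the full gain, in an integrated sense, when the coefficients have no Fourier regularity in time.

\begin{thm}[Coefficients continuous in time]\label{thm:L1}
Let $a:[0,T]\times\Sph\to\cM_x^\sigma$ and $r:[0,T]\times\R^d\to\cM^\sigma_x$ be continuous and satisfy \eqref{eq:bounds} at each time. Suppose that $\re a\geq0$ and $\kappa(a)\leq\kappa<\infty$. For $v_0\in X^\sigma_x$ and $f\in L^1(0,T;X_x^\sigma)$, problem \eqref{eq:PDE} has exactly one solution $v\in W^{1,1}(0,T;X^\sigma_x)\cap L^1(0,T;X_x^{1+\sigma})$, and
$$
\sup_{t\in[0,T]}\|v(t)\|_\sigma+\int_0^T\bigl(\|\partial_tv(t)\|_\sigma+\|v(t)\|_{1+\sigma}\bigr)\dd t
\leq C\Bigl(\|v_0\|_\sigma+\int_0^T\|f(t)\|_\sigma\dd t\Bigr).
$$
Here $C=C(T,\gamma,s,\delta,M,\mu,\kappa)$, where $\mu$ is now chosen so that $\mu_{a(t,\cdot,\omega)}\leq\mu$ and $\|a(t,\cdot,\omega)-a(t',\cdot,\omega)\|_0\leq\mu(|t-t'|)$.
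\end{thm}

The corresponding estimate with suprema in place of the time integrals is false even for the heat equation \cite[Proposition~1.4]{CLSSS}.

\subsubsection{\textbf{Sharpness.}}
The first example shows that $\kappa$ cannot be replaced by an ellipticity constant in Theorem~\ref{thm:main}(i). It also locates the size of a critical drift at which uniformity in $d$ is lost.

\begin{prop}[Growth with the dimension]\label{prop:dimension}
Fix $T,\gamma>0$ and $s\geq0$, and let $r=0$.
\begin{enumerate}
\item[(i)] If $\gamma=1$, $a=1-\ii\bfb\cdot\omega$, and $\sup_\omega\|\bfb\cdot\omega\|_0\leq\beta<1$, then $\kappa(a)\leq(1-\beta)^{-1}$.
\item[(ii)] Let $\beta\geq1$. There are $c>0$ and real Schwartz functions $u_d$ on $\R^{d+1}$ with $\|u_d\|_0\leq\beta$ and $\|u_d\|_{1+\sigma}\leq3^{1+\sigma}\beta$ such that, for all large $d$, the least constant in \eqref{eq:est} for $a=1+u_d^2$ satisfies
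$$
K\geq c\sqrt d\quad\text{if }\beta=1,\qquad K\geq\ee^{cd}\quad\text{if }\beta>1 .
$$
If $\gamma=1$, the same bounds hold for $a=1-\ii\bfb\cdot\omega$ with $\bfb=(u_d,0,\dots,0)$.
\end{enumerate}
\end{prop}

The second example shows that the range $\gamma\geq1$ for the drift in \eqref{eq:example} is optimal, even if only spatial regularity is measured.

\begin{prop}[Loss of derivatives for supercritical drift]\label{prop:super}
Let $0<\gamma<1$, $0\neq\bfb\in C_c^\infty(\R^d;\R^d)$, and $\alpha,\alpha'\geq0$. For $v_0\in C_c^\infty(\R^d)$, let $v\in\bigcap_kC^k([0,T];H^k(\R^d))$ solve $\partial_tv=\Delta^{\gamma/2}v+\bfb\cdot\nabla v$ with $v(0)=v_0$. If
$$
\sup_{t\in[0,T]}\|v(t)\|_{\cB^\alpha(\R^d)}\leq C\|v_0\|_{\cB^{\alpha'}(\R^d)}
$$
for all such $v_0$, then $\alpha'\geq\alpha+(1-\gamma)d/2$.
\end{prop}

We do not claim that this loss is also sufficient.

\subsubsection{\textbf{Nonlinear equations and approximation.}}
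Corollary~\ref{cor:elliptic} asks no more regularity of the coefficients than of the forcing. It therefore applies to the linearization of a fully nonlinear equation.
Let each of $m_1,\dots,m_k$ be a monomial $(\ii\xi)^\nu$ or a positive power of $|\xi|$, of degree at most $\gamma$, and put $\mathbf Dv:=(m_1(D)v,\dots,m_k(D)v)$.

\begin{corollary}[Fully nonlinear equations with large data]\label{cor:nonlinear}
Let $F:\R^k\to\R$ be real analytic with $F(0)=0$, and suppose that
$$
\re\sum_{\deg m_j=\gamma}\partial_jF(z)\,m_j(\omega)<0\qquad(z\in\R^k,\ \omega\in\Sph).
$$
For every real $v_0\in\cB^\gamma(\R^d)$ there is $T'>0$ such that the problem $\partial_tv=F(\mathbf Dv)$, $v(0)=v_0$, has exactly one real solution in $\cB^{1,\gamma}(T')$.
\end{corollary}

Examples are the mean curvature flow of graphs and the critical Hamilton--Jacobi equation $\partial_tv=\Delta^{1/2}v+H(\nabla v)$ with $H$ real analytic and $H(0)=0$.

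\begin{rem}[Shallow networks]
Let $\Omega$ be a bounded Lipschitz domain, and fix a nonconstant periodic activation in $W^{\lceil\max\{\alpha,\beta\}\rceil,\infty}(\R)$. By \cite[Theorem~1.5]{CLSSS}, networks of width $n$ approximate a real $u\in\cB^{\alpha,\beta}(T)$ in $H^\alpha(0,T;L^2(\Omega))\cap L^2(0,T;H^\beta(\Omega))$ with error at most $Cn^{-1/2}\|u\|_{\cB^{\alpha,\beta}(T)}$. This rate now applies to the real solutions in Theorem~\ref{thm:main}, with $(\alpha,\beta)=(1+\sigma,\gamma+s)$, and to those in Corollary~\ref{cor:nonlinear}, with $(\alpha,\beta)=(1,\gamma)$.
\end{rem}

\subsection{Relation to earlier work}

\subsubsection{\textbf{Barron regularity with variable leading coefficients.}}
The space--time scale comes from \cite{CLSSS}. So does the outline of our argument: damp, solve on $\R^{d+1}$, correct the initial value, and use the method of continuity.
Variable second-order coefficients were treated by Chen, Huang, Yang, and Zhou \cite{CHYZ} for elliptic equations and by Choulli, Lu, and Takase \cite{CLT} for heat equations. Both papers require the leading matrix to be close to a constant in a Barron norm.

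The closest result without smallness is due to Ji and Wang \cite[Theorem~2.1]{JW}. For $\gamma=2$, $s>2$, and a uniformly elliptic matrix in $C([0,T];\C\oplus\cB^{s+2})$, they obtain solutions in $C([0,T];\C\oplus\cB^{s+1})$ from forcing in $C([0,T];\C\oplus\cB^s)$. They combine Levi's parametrix with Wiener's lemma and a compactness argument for the frozen resolvents, and we use that argument in Corollary~\ref{cor:elliptic}. Their gain is one derivative, their coefficients have two more derivatives than the forcing, and their constants are not asserted to be uniform in $d$. Remark~\ref{rem:JW} derives their estimate from Theorem~\ref{thm:L1} for all $s\geq0$, with one derivative fewer on the coefficients.

\subsubsection{\textbf{Inversion in Fourier algebras.}}
Lemma~\ref{lem:inverse} is Wiener's local inversion argument, carried out in the time variable only. The algebra $\cW$ is the spine of the Fourier--Stieltjes algebra of $\R^d$, which goes back to J.~L.~Taylor and Inoue; see \cite{IS}. Lemma~\ref{lem:spine} is known \cite[Remark~2.5]{OW}, and we include a direct proof. In the full algebra $\cM_x^0$, a function bounded below need not be invertible. This is the Wiener--Pitt phenomenon \cite[\S5.3]{Rudin}. Proposition~\ref{prop:dimension} uses the related mechanism of independent frequencies from \cite{HKKR}; see also \cite{Nikolski}.

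\subsubsection{\textbf{Critical drift and nonlinear problems.}}
Critical nonlocal equations were studied in Sobolev spaces by Zhang \cite{Zhang}. Schauder estimates remain valid for supercritical drifts with enough H\"older regularity \cite{CMP}, and Proposition~\ref{prop:super} shows that this has no Barron analogue. The cause is the growth of Wiener norms under nonlinear changes of variable, which goes back to Beurling--Helson, Leibenzon, and Kahane; see \cite{Kahane}. For recent small-data results on quasilinear parabolic equations in Wiener spaces, see \cite{FGMP}. Our passage from linear theory to short-time existence follows a device of Hamilton \cite{Hamilton}.

\subsection{Strategy of the proof}

We invert the damped symbol $\lambda+\ii\tau+p(t,x,\xi)$ in the unweighted algebra $\cM^0$ and smooth the inverse with a Gaussian at a fixed scale. This is a simple form of symbol smoothing \cite{Taylor}. The smoothing error is a commutator bounded by $\mu$. We work with the weight $\lambda+\rho$, for which the weighted norms of a multiplier carry negative powers of $\lambda$. For this reason only the unweighted quantity $\kappa(a)$ matters. No spatial partition of unity is used.

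To impose the initial value, we apply the same parametrix to a source supported in $\{t\leq0\}$ that imitates a Dirac mass at each spatial frequency. This takes the place of the reflection in \cite{CLSSS}. The converse follows by testing on wave packets.

\subsection{Organization}
Section~\ref{sec:calculus} contains the estimates for products, symbols, and inverses. Section~\ref{sec:parametrix} constructs the parametrix. Section~\ref{sec:regularity} proves Theorems~\ref{thm:main} and~\ref{thm:L1} and Corollary~\ref{cor:elliptic}. Section~\ref{sec:sharp} gives the two examples, and Section~\ref{sec:nonlinear} treats nonlinear equations.

\section{Dimension-Free Calculus in Fourier--Stieltjes Spaces}\label{sec:calculus}

A constant is called \emph{admissible} if it depends only on $T,\gamma,s,\delta,M,\mu,\kappa$. In Sections~\ref{sec:calculus}--\ref{sec:regularity}, $C$ denotes an admissible constant, and $C_\eps$ may also depend on $\eps$. The exponent $\alpha$ is one of $0,\sigma,1+\sigma$.

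\subsection{Products and superpositions}
The space $\cM^0$ is a unital Banach algebra, and $\sup|u|\leq\|u\|_0$. By duality with Schwartz functions, $\|\cdot\|_0$ is lower semicontinuous under bounded pointwise convergence. For $\lambda\geq1$, set
$$
\|u\|_{\alpha,\lambda}:=\int(\lambda+\rho)^\alpha\dd|\hat u|,\qquad
[m]_{\alpha,\lambda}:=\|m\|_0+\lambda^{-\alpha}\|m\|_\alpha ,
$$
and let $\|\cdot\|_{\alpha,\lambda;T}$ be the associated quotient norm. Taking a time slice maps $X^\alpha$ into $X^\alpha_x$, and $\|u(t,\cdot)\|_{\alpha,\lambda}\leq\|u\|_{\alpha,\lambda}$ for all $u\in\cM^\alpha$. From
$\lambda+\rho(\zeta+\zeta')\leq2^\gamma(\lambda+\rho(\zeta))(1+\rho(\zeta')/\lambda)$ we get
\begin{equation}\label{eq:product}
\|mu\|_{\alpha,\lambda}\leq C[m]_{\alpha,\lambda}\|u\|_{\alpha,\lambda}.
\end{equation}
We shall often use the following implication, which is also valid for $\alpha=0$:
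\begin{equation}\label{eq:absorb}
\|m\|_0\leq\eta,\quad\|m\|_\alpha\leq A
\quad\Longrightarrow\quad
[m]_{\alpha,\lambda}\leq2\eta\ \text{ for all }\lambda\geq\lambda_0(\alpha,A/\eta).
\end{equation}

\begin{lem}[Superposition]\label{lem:super}
Let $\zeta\mapsto m_\zeta\in\cM^\alpha$ be continuous, and let $\nu$ be a finite complex measure on $\R^{d+1}$. Then
$$
\Bigl\|\int m_\zeta e_\zeta\dd\nu(\zeta)\Bigr\|_{\alpha,\lambda}
\leq C\int[m_\zeta]_{\alpha,\lambda}(\lambda+\rho(\zeta))^\alpha\dd|\nu|(\zeta)
$$
whenever the right side is finite. If $\nu$ is absolutely continuous, the function on the left belongs to $X^\alpha$. The same statements hold for $\cM_x^\alpha$ and $X_x^\alpha$, with $\nu$ a measure on $\R^d$.
\end{lem}

\begin{proof}
If $m_\zeta$ is a simple function of $\zeta$, apply \eqref{eq:product} on each level set and note that $X^\alpha$ is a closed ideal of $\cM^\alpha$. If $\nu$ has compact support, approximate $m_\zeta$ uniformly on the support by simple functions. The resulting integrals are Cauchy in norm and converge pointwise to the desired one. For general $\nu$, exhaust $\R^{d+1}$ by balls.
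\end{proof}

The precise definition of the operator in \eqref{eq:PDE} is
$$
Lu:=\int\bigl(\ii\tau+p(\cdot,\xi)+r(\cdot,\xi)\bigr)e_\zeta\dd\hat u(\zeta),\qquad u\in\cM^{1+\sigma}.
$$
By Lemma~\ref{lem:super}, $L$ maps $X^{1+\sigma}$ boundedly into $X^\sigma$. The value of $(L-\partial_t)u$ at time $t$ depends only on $u(t,\cdot)$, so $L$ also maps $X^{1+\sigma}(T)$ boundedly into $X^\sigma(T)$. By Fubini's theorem, $L$ may be applied under the integral sign in Lemma~\ref{lem:super} when $\alpha=1+\sigma$.

\begin{lem}[Action on a modulated function]\label{lem:compose}
For $m\in\cM^{1+\sigma}$,
$$
L(me_\zeta)=\bigl((\ii\tau+p(\cdot,\xi))m+B_\xi m\bigr)e_\zeta,\qquad
\|B_\xi m\|_\sigma\leq C(1+|\xi|)^{\gamma-\delta}\|m\|_{1+\sigma},
$$
where $C$ does not depend on $\kappa$. The map $(\xi,m)\mapsto B_\xi m\in\cM^\sigma$ is continuous.
\end{lem}

\begin{proof}
The identity holds with
$$
B_\xi m=\int\bigl(\ii\tau'+p(\cdot,\xi+\xi')-p(\cdot,\xi)+r(\cdot,\xi+\xi')\bigr)e_{\zeta'}\dd\hat m(\zeta').
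$$
If $|\xi'|<|\xi|/2$, the directions of $\xi$ and $\xi+\xi'$ differ by at most $2|\xi'|/|\xi|$. Then \eqref{eq:bounds} gives
$\|p(\cdot,\xi+\xi')-p(\cdot,\xi)\|_\sigma\leq C|\xi|^{\gamma-\delta}|\xi'|^\delta$.
Otherwise this norm is at most $C|\xi'|^\gamma$. In both cases the expression in parentheses has $\cM^\sigma$ norm at most $C(1+|\xi|)^{\gamma-\delta}(1+\rho(\zeta'))$. Lemma~\ref{lem:super} with $\lambda=1$ gives the bound and, with dominated convergence, the continuity.
\end{proof}

\subsection{Smoothing and freezing}
Let $S_\eps$ be the Fourier multiplier $\ee^{-\eps^2|\zeta|^2}$.

\begin{lem}\label{lem:smooth}
For $u,q\in\cM^0$,
\begin{gather}
\|S_\eps q\|_0\leq\|q\|_0,\qquad\|S_\eps q\|_{1+\sigma}\leq C_\eps\|q\|_0,\label{eq:smooth}\\
\|uS_\eps q-S_\eps(uq)\|_0\leq\mu_u(\eps)\|q\|_0,\qquad\|u-S_\eps u\|_0\leq\mu_u(\eps).\label{eq:comm}
\end{gather}
Moreover, $\|u(t,\cdot)-u(t_0,\cdot)\|_0\leq2\mu_u(|t-t_0|)$, and for $\phi\in C_c^\infty(\R)$,
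\begin{equation}\label{eq:freeze}
\bigl\|\phi\bigl(\tfrac{t-t_0}h\bigr)\bigl(u-u(t_0,\cdot)\bigr)\bigr\|_0\leq C(\phi)\mu_u(h).
\end{equation}
\end{lem}

\begin{proof}
Since $\rho(\zeta)\leq|\zeta|+|\zeta|^\gamma$, the function $(1+\rho)^{1+\sigma}\ee^{-\eps^2|\zeta|^2}$ is bounded independently of $d$. This gives \eqref{eq:smooth}. Next,
$$
\bigl|\ee^{-\eps^2|\zeta'|^2}-\ee^{-\eps^2|\zeta+\zeta'|^2}\bigr|\leq\min\{1,\eps|\zeta|\}.
$$
Integration against $\mathrm d|\hat u|(\zeta)\dd|\hat q|(\zeta')$ gives the first bound in \eqref{eq:comm}, and $q=1$ gives the second. The bound on slices follows from $|\ee^{\ii t\tau}-\ee^{\ii t_0\tau}|\leq2\min\{1,|t-t_0||\tau|\}$.

For \eqref{eq:freeze} we may take $t_0=0$. The function is then $\int\phi(t/h)(\ee^{\ii t\tau}-1)\ee^{\ii x\cdot\xi}\dd\hat u(\zeta)$. The integrand has norm $\|\hat\phi(\cdot-h\tau)-\hat\phi\|_{L^1(\R)}\leq C(\phi)\min\{1,h|\tau|\}$.
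\end{proof}

\subsection{Inversion of time slices}

\begin{lem}\label{lem:half}
Let $u\in\cM_x^0$ satisfy $\re u\geq0$ and $\|(1+\ii\tau)/(\ii\tau+u)\|_0\leq\kappa$ for all $\tau\in\R$. Then $\re u\geq1/\kappa$, and $\|(1+z)/(z+u)\|_0\leq\kappa$ whenever $\re z\geq0$.
\end{lem}

\begin{proof}
Taking $\tau=-\operatorname{Im}u(x)$ gives $\re u(x)\geq1/\kappa$. Hence, for each $x$, the function $z\mapsto(1+z)/(z+u(x))$ is bounded and holomorphic on the closed right half-plane, and it equals the Poisson integral of its boundary values. These values depend continuously on $\tau$ in $\cM_x^0$. The Poisson integral therefore converges in $\cM_x^0$ and has norm at most $\kappa$.
\end{proof}

\begin{lem}[Wiener's lemma for $\cW$]\label{lem:spine}
If $u\in\cW$ and $\inf|u|>0$, then $1/u\in\cW$.
\end{lem}

\begin{proof}
Addition maps $V\times V'$ linearly onto $V+V'$, so $A_VA_{V'}\subset A_{V+V'}$. Thus $\cW$ is a unital Banach algebra. By Gelfand theory, it suffices to show that $\varphi(u)\in\overline{u(\R^d)}$ for every character $\varphi$ of $\cW$ and every $u\in\cW$. By density we may assume that $u=\sum_je_{\eta_j}g_j$ is a finite sum, where $e_\eta(x)=\ee^{\ii x\cdot\eta}$ and $g_j\in A_{V_j}$.

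The family of subspaces $V$ with $\varphi|_{A_V}\neq0$ contains $\{0\}$ and is closed under sums. It therefore has a largest member $V_0$. On $A_{V_0}\cong L^1(V_0)$, the character $\varphi$ is evaluation at some $x_0\in V_0$. Consequently $\varphi(g)=g(x_0)$ for every $g\in\cW$ with $gA_{V_0}\subset A_{V_0}$. This covers $g\in A_V$ with $V\subset V_0$, and $g=e_\eta$ with $\eta\in V_0$. If $V_0=\R^d$, we are done.

Otherwise, let $\eta_j'$ be the projection of $\eta_j$ onto $V_0^\perp$, and let $\eps>0$. The map $\eta\mapsto\varphi(e_\eta)$ is a homomorphism into the unit circle. By Kronecker's theorem, the set
$$
E:=\{x\in V_0^\perp:|e_{\eta_j'}(x)-\varphi(e_{\eta_j'})|<\eps\text{ for all }j\}
$$
is relatively dense in $V_0^\perp$. Choose $w\in V_0^\perp$ that is not orthogonal to any $V_j$ with $V_j\not\subset V_0$. This excludes only finitely many proper subspaces of $V_0^\perp$. Pick $x_n\in E$ with $x_n-nw$ bounded. If $V_j\subset V_0$, then $g_j(x_0+x_n)=\varphi(g_j)$. If $V_j\not\subset V_0$, then $g_j(x_0+x_n)\to0=\varphi(g_j)$ by the Riemann--Lebesgue lemma. Hence $\limsup_n|u(x_0+x_n)-\varphi(u)|\leq\eps\sum_j\|g_j\|_0$.
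\end{proof}

\section{A Parametrix for the Initial-Value Problem}\label{sec:parametrix}

In this section Assumption~\ref{ass} holds and $\kappa(a)\leq\kappa<\infty$.

\subsection{From time slices to a space--time inverse}

\begin{lem}\label{lem:inverse}
There is $\chi=\chi(t)\in C_c^\infty(\R)$, determined by $T,\mu,\kappa$, such that $\chi=1$ on $[0,T]$ and $\re a\geq0$ for $t\in\operatorname{supp}\chi$. For every $\lambda\geq1$, the function
$$
q_\zeta:=\frac{\chi}{\lambda+\ii\tau+p(\cdot,\xi)},
$$
taken to be zero where $\chi=0$, depends continuously on $\zeta$ in $\cM^0$ and satisfies $\|q_\zeta\|_0\leq C(\lambda+\rho(\zeta))^{-1}$.
\end{lem}

\begin{proof}
Fix $\phi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\phi(\cdot-j)=1$, and $\tilde\phi\in C_c^\infty(\R)$ with $\tilde\phi=1$ on $[-1,1]$. Choose an integer $J$ such that $h:=T/J$ satisfies $(2+C(\tilde\phi))\kappa\mu(h)\leq1/2$. Put $t_j:=jh$, $\phi_j(t):=\phi(t/h-j)$, $\tilde\phi_j(t):=\tilde\phi(t/h-j)$, and $\chi:=\sum_{j=0}^J\phi_j$. Then $\chi=1$ on $[0,T]$. On $\operatorname{supp}\chi$, Lemmas~\ref{lem:smooth} and~\ref{lem:half} give $\re a\geq1/\kappa-2\mu(h)>0$.

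For $0\leq j\leq J$, let
$$
g_j:=(\lambda+\ii\tau+p(t_j,\cdot,\xi))^{-1},\qquad
D_j:=\tilde\phi_j\,\bigl(p(\cdot,\xi)-p(t_j,\cdot,\xi)\bigr).
$$
Lemma~\ref{lem:half} with $z=(\lambda+\ii\tau)|\xi|^{-\gamma}$ yields
$$
\|g_j\|_0\leq\frac{\kappa}{\bigl|\lambda+\ii\tau+|\xi|^\gamma\bigr|}\leq\frac{2\kappa}{\lambda+\rho(\zeta)},
$$
and this also holds for $\xi=0$. By the first inequality and \eqref{eq:freeze}, $\|g_jD_j\|_0\leq\kappa C(\tilde\phi)\mu(h)\leq1/2$. Since
$$
q_\zeta=\sum_{j=0}^J\phi_jg_j(1+g_jD_j)^{-1},
$$
the bound holds with $C=4\kappa(J+1)\|\phi\|_0$. Continuity follows from the continuity of inversion in $\cM^0$.
\end{proof}

\subsection{The forcing term}
For $F\in X^\sigma$, define
$$
QF:=\int(S_\eps q_\zeta)\,e_\zeta\dd\hat F(\zeta).
$$
Below, \emph{for small $\eps$ and large $\lambda$} means for all $\eps\leq\eps_0(\eta)$ and all $\lambda\geq\lambda_0(\eta,\eps)$, with thresholds that are otherwise admissible.

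\begin{prop}\label{prop:Q}
There is an admissible $C_1$ with the following property. For every $\eta>0$, and for small $\eps$ and large $\lambda$, the operator $Q$ maps $X^\sigma$ into $X^{1+\sigma}$ and
$$
\|QF\|_{1+\sigma,\lambda}\leq C_1\|F\|_{\sigma,\lambda},\qquad
\|(L+\lambda)QF-\chi F\|_{\sigma,\lambda}\leq\eta\|F\|_{\sigma,\lambda}.
$$
\end{prop}

\begin{proof}
By \eqref{eq:smooth}, $[S_\eps q_\zeta]_{1+\sigma,\lambda}\leq2\|q_\zeta\|_0$ once $\lambda\geq C_\eps$. Lemmas~\ref{lem:super} and~\ref{lem:inverse} give the first estimate, with $C_1$ independent of $\eps$ and $\eta$.

By Lemma~\ref{lem:compose},
$$
(L+\lambda)QF-\chi F=\int\bigl(A_\zeta+B_\xi S_\eps q_\zeta\bigr)e_\zeta\dd\hat F(\zeta),\qquad
A_\zeta:=(\lambda+\ii\tau+p)S_\eps q_\zeta-\chi,
$$
where $p=p(\cdot,\xi)$. From \eqref{eq:product}, \eqref{eq:smooth}, and Lemma~\ref{lem:inverse} we get $\|A_\zeta\|_\sigma\leq C_\eps$. Since $(\lambda+\ii\tau+p)q_\zeta=\chi$, we also have
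$$
A_\zeta=\bigl(pS_\eps q_\zeta-S_\eps(pq_\zeta)\bigr)+(S_\eps\chi-\chi).
$$
Hence \eqref{eq:comm} gives $\|A_\zeta\|_0\leq C\mu(\eps)+\mu_\chi(\eps)$. Finally,
$$
\|B_\xi S_\eps q_\zeta\|_\sigma\leq C_\eps\frac{(1+|\xi|)^{\gamma-\delta}}{\lambda+\rho(\zeta)}\leq C_\eps\lambda^{-\delta/\gamma}.
$$
By \eqref{eq:absorb}, choosing first $\eps$ and then $\lambda$ makes $\sup_\zeta[A_\zeta+B_\xi S_\eps q_\zeta]_{\sigma,\lambda}$ as small as we wish. Lemma~\ref{lem:super} gives the second estimate.
\end{proof}

\subsection{Initial data as a source in the past}
Let $N:=\lfloor\sigma\rfloor+2$, $\theta\geq2M$, and $\Lambda:=\theta(\lambda+|\xi|^\gamma)$. For $g\in X_x^{1+\sigma}$, define $Hg$ by its Fourier density
$$
\widehat{Hg}(\tau,\xi):=\frac1{2\pi}\Bigl(1-\frac{\ii\tau}\Lambda\Bigr)^{-N}\hat g(\xi).
$$

\begin{prop}\label{prop:H}
The function $Hg$ belongs to $X^\sigma$, vanishes for $t\geq0$, and satisfies $\|Hg\|_{\sigma,\lambda}\leq C\theta^{1+\sigma}\|g\|_{1+\sigma,\lambda}$. For every $\eta>0$ there is $\theta=\theta(\eta)$, otherwise admissible, such that for small $\eps$ and large $\lambda$,
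$$
\|(QHg)(0,\cdot)-g\|_{1+\sigma,\lambda}\leq\eta\|g\|_{1+\sigma,\lambda}.
$$
\end{prop}

\begin{proof}
Since $N>1+\sigma$, we have $\int_\R(\Lambda+|\tau|)^\sigma|1-\ii\tau/\Lambda|^{-N}\dd\tau=C\Lambda^{1+\sigma}$. This proves the bound on $Hg$. The only pole of $(1-\ii\tau/\Lambda)^{-N}$ is $\tau=-\ii\Lambda$. Closing the contour in the upper half-plane shows that $Hg=0$ for $t\geq0$, and also that
$$
\frac1{2\pi}\int_\R\frac{(1-\ii\tau/\Lambda)^{-N}}{w+\ii\tau}\dd\tau=\Bigl(1+\frac w\Lambda\Bigr)^{-N}\qquad(\re w>0).
$$
We apply this with $w=\lambda+p(y,\xi)$, whose real part is positive on the support of $\chi$. The integral $\int q_{(\tau,\xi)}(1-\ii\tau/\Lambda)^{-N}\dd\tau$ converges in $\cM^0$, so it commutes with $S_\eps$. Therefore
$$
(QHg)(0,x)=\int m_\xi(0,x)\ee^{\ii x\cdot\xi}\hat g(\xi)\dd\xi,\qquad
m_\xi:=S_\eps\Bigl[\chi\Bigl(1+\frac{\lambda+p(\cdot,\xi)}{\Lambda}\Bigr)^{-N}\Bigr].
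$$
We have $\|(\lambda+p(\cdot,\xi))/\Lambda\|_0\leq M/\theta\leq1/2$ and $\chi(0)=1$. The binomial series and Lemma~\ref{lem:smooth} give
$$
\|m_\xi(0,\cdot)-1\|_0\leq\|m_\xi-\chi\|_0\leq\|\chi\|_0\bigl((1-M/\theta)^{-N}-1\bigr)+\mu_\chi(\eps),
\qquad\|m_\xi(0,\cdot)-1\|_{1+\sigma}\leq C_\eps .
$$
Take $\theta$ large and $\eps$ small. Then \eqref{eq:absorb} and the spatial version of Lemma~\ref{lem:super} give the claim.
\end{proof}

\section{Maximal Regularity for Variable Principal Symbols}\label{sec:regularity}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We solve the damped problem approximately, iterate, and then prove uniqueness.

\step{Step 1. An approximate solution.}
Let $\eta_1:=1/(4+8C_1)$, and fix $\theta=\theta(\eta_1)$ as in Proposition~\ref{prop:H}. Then $\|Hg\|_{\sigma,\lambda}\leq C_2\|g\|_{1+\sigma,\lambda}$ with $C_2$ admissible. Let $C_3:=2+C_2(1+2C_1)$ and $\eta_2:=1/(4C_3)$. Fix $\eps$ and then $\lambda$ so that Proposition~\ref{prop:H} holds with $\eta_1$ and Proposition~\ref{prop:Q} holds with $\eta_2$. All these choices are admissible.

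Suppose that $\|f\|_{\sigma,\lambda;T}+\|g\|_{1+\sigma,\lambda}\leq1$. Choose an extension $F$ of $f$ with $\|F\|_{\sigma,\lambda}\leq2$, and set
$$
g_1:=g-(QF)(0,\cdot),\qquad G:=F+Hg_1,\qquad u:=QG|_{[0,T]\times\R^d}.
$$
Then $\|g_1\|_{1+\sigma,\lambda}\leq1+2C_1$, $\|G\|_{\sigma,\lambda}\leq C_3$, and $\|u\|_{1+\sigma,\lambda;T}\leq C_1C_3$. On $[0,T]\times\R^d$ we have $\chi G=f$. Also $u(0,\cdot)-g=(QHg_1)(0,\cdot)-g_1$. Hence
$$
\|(L+\lambda)u-f\|_{\sigma,\lambda;T}+\|u(0,\cdot)-g\|_{1+\sigma,\lambda}\leq\eta_2C_3+\eta_1(1+2C_1)=\tfrac12 .
$$

\step{Step 2. Existence.}
Apply Step 1 repeatedly to the remaining error and sum the resulting geometric series. This gives, for all data, an exact solution of $(L+\lambda)u=f$, $u(0,\cdot)=g$, with
$$
\|u\|_{1+\sigma,\lambda;T}\leq2C_1C_3\bigl(\|f\|_{\sigma,\lambda;T}+\|g\|_{1+\sigma,\lambda}\bigr).
$$
Use this with data $(\ee^{-\lambda t}f,v_0)$ and put $v:=\ee^{\lambda t}u$. Then $v$ solves \eqref{eq:PDE}. On $[0,T]$, the functions $\ee^{\pm\lambda t}$ agree with elements of $C_c^\infty(\R)$, so by \eqref{eq:product} they are multipliers of admissible norm. Since $\|\cdot\|_\alpha\leq\|\cdot\|_{\alpha,\lambda}\leq\lambda^\alpha\|\cdot\|_\alpha$, we obtain \eqref{eq:est} with $K$ admissible.

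\step{Step 3. Uniqueness.}
For $0\leq\vartheta\leq1$, let $L_\vartheta$ have coefficients $a_\vartheta:=1-\vartheta+\vartheta a$ and $\vartheta r$. They satisfy Assumption~\ref{ass} with the same $\delta,M,\mu$. For $\vartheta>0$ and $z:=(1-\vartheta+\ii\tau)/\vartheta$,
$$
\frac{1+\ii\tau}{\ii\tau+a_\vartheta}=\frac{1+z}{z+a},
$$
so $\kappa(a_\vartheta)\leq\kappa$ by Lemma~\ref{lem:half}. This bound is trivial for $\vartheta=0$. By Step 2, each map $\mathcal L_\vartheta:v\mapsto(L_\vartheta v,v(0,\cdot))$ is surjective, with the same bound $K$ for a suitable preimage. If $\mathcal L_\vartheta$ is injective, it follows that $\|\mathcal L_\vartheta^{-1}\|\leq K$. Then $\mathcal L_{\vartheta'}$ is invertible whenever $K|\vartheta'-\vartheta|\,\|\mathcal L_1-\mathcal L_0\|<1$.

The map $\mathcal L_0$ is injective: the spatial Fourier transform of an element of its kernel solves $\partial_t\hat v=-|\xi|^\gamma\hat v$ with zero initial value for almost every $\xi$ (see \cite[Lemma~4.3]{CLSSS}). Finitely many steps of equal length now reach $\vartheta=1$.
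\end{proof}

\subsection{Necessity and the elliptic case}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $t_0\in(0,T]$, $\omega\in\Sph$, and $\tau\in\R$, and write $u:=a(t_0,\cdot,\omega)$.

\step{Step 1. Wave packets.}
Let $G$ be a Schwartz function on $\R^{d+1}$ with $G(0,\cdot)=0$. Put $\zeta_n:=(n\tau,n^{1/\gamma}\omega)$ and $v_n:=Ge_{\zeta_n}$. The hypothesis gives $\|v_n(t_0,\cdot)\|_{1+\sigma}\leq K\|Lv_n\|_\sigma$. By Lemma~\ref{lem:compose},
$$
Lv_n=\bigl(n(\ii\tau+a(\cdot,\omega))G+R_n\bigr)e_{\zeta_n},\qquad\|R_n\|_\sigma=O(n^{1-\delta/\gamma}),
$$
and so $\|R_ne_{\zeta_n}\|_\sigma=o(n^{1+\sigma})$. For fixed $\zeta'$, the ratio $(1+\rho(\zeta_n+\zeta'))/n$ tends to $1+|\tau|$, and it is bounded by a multiple of $1+\rho(\zeta')$. Dividing by $n^{1+\sigma}$ and using dominated convergence on both sides, we get
$$
\|G(t_0,\cdot)\|_0\leq K(1+|\tau|)^\sigma\|(\ii\tau+a(\cdot,\omega))G\|_0 .
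$$

\step{Step 2. Localization in time.}
Choose $\phi\in C_c^\infty(\R)$ with $\phi(0)=1$ and $\hat\phi\geq0$, so that $\|\phi\|_0=1$. Take $G=\phi((t-t_0)/h)g(x)$ with $g$ Schwartz, and let $h\to0$. By \eqref{eq:freeze},
\begin{equation}\label{eq:lower}
\|g\|_0\leq K(1+|\tau|)^\sigma\|(\ii\tau+u)g\|_0 .
\end{equation}
This extends to $t_0=0$ by continuity and to $g\in X_x^0$ by density. It then extends to $g\in\cM_x^0$: apply it to $g\ee^{-|x|^2/k}\in X_x^0$, use $\|\ee^{-|x|^2/k}\|_0=1$, and let $k\to\infty$ by lower semicontinuity.

\step{Step 3. Invertibility.}
If $|\tau|\geq2M$, a Neumann series gives $\|(1+\ii\tau)/(\ii\tau+u)\|_0\leq3$. If $|\tau|\leq2M$ and $\ii\tau+u$ is invertible, then \eqref{eq:lower} gives $\|(\ii\tau+u)^{-1}\|_0\leq K(1+2M)^\sigma$. By this uniform bound, the set of such $\tau$ is both open and closed in $[-2M,2M]$. It contains the endpoints, so it is the whole interval. This proves \eqref{eq:converse}.
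\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Unique solvability implies $\kappa(a)<\infty$, and then $\re a\geq1/\kappa(a)$ by Lemma~\ref{lem:half}. Conversely, let $\inf\re a>0$. By Lemma~\ref{lem:spine}, each $\ii\tau+a(t,\cdot,\omega)$ is invertible in $\cM_x^0$. It depends continuously on $(t,\omega,\tau)$ by Lemma~\ref{lem:smooth}. The inverses are therefore bounded on the compact set $[0,T]\times\Sph\times[-2M,2M]$. A Neumann series covers $|\tau|\geq2M$, and so $\kappa(a)<\infty$.
\end{proof}

\subsection{Coefficients that are only continuous in time}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Let $c:=1/(2\kappa)$, and let $u$ be a slice $a(t',\cdot,\omega)$. Lemma~\ref{lem:half} and Neumann series give $\|(z+u)^{-1}\|_0\leq2\kappa$ if $\re z\geq-c$ or $|z|\geq2M$. Cauchy's formula on the boundary of $\{\re z\leq-c,\ |z|\leq2M\}$ yields $\|\ee^{-hu}\|_0\leq C\ee^{-ch}$ for $h\geq0$.

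For $0\leq t'\leq t\leq T$, write $w:=\lambda+|\xi|^\gamma$ and $p_t:=p(t,\cdot,\xi)$, and set
$$
k:=\ee^{-(t-t')(\lambda+p_{t'})},\qquad
E(t,t')g:=\int(S_\eps k)\,\ee^{\ii x\cdot\xi}\hat g(\xi)\dd\xi .
$$
Then $E(t',t')g=g$ and $\|k\|_0+w^{-1}\|\partial_tk\|_0\leq C\ee^{-c(t-t')w}$. By \eqref{eq:smooth}, Lemma~\ref{lem:super}, and Fubini's theorem,
\begin{equation}\label{eq:E}
\int_{t'}^T\bigl(\|E(t,t')g\|_{1+\sigma,\lambda}+\|\partial_tE(t,t')g\|_{\sigma,\lambda}\bigr)\dd t\leq C_\eps\|g\|_{\sigma,\lambda}.
\end{equation}
Apply Lemma~\ref{lem:compose} to the coefficients frozen at time $t$. It shows that $(L+\lambda)E(t,t')g=\int(A+B_\xi S_\eps k)\ee^{\ii x\cdot\xi}\hat g(\xi)\dd\xi$, where
$$
A:=p_{t'}S_\eps k-S_\eps(p_{t'}k)+(p_t-p_{t'})S_\eps k .
$$
With $W:=w\ee^{-c(t-t')w}$, Lemmas~\ref{lem:compose} and~\ref{lem:smooth} give
$$
\|A\|_0\leq C\bigl(\mu(\eps)+\mu(t-t')\bigr)W,\qquad
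\|A\|_\sigma\leq C_\eps W,\qquad
\|B_\xi S_\eps k\|_\sigma\leq C_\eps\lambda^{-\delta/\gamma}W .
$$
Consequently, uniformly in $\xi$ and $t'$,
$$
\int_{t'}^T[A+B_\xi S_\eps k]_{\sigma,\lambda}\dd t
\leq C\mu(\eps)+C\int_0^\infty\mu(h/\lambda)\ee^{-ch}\dd h
+C_\eps\bigl(\lambda^{-\sigma}\mathbf 1_{\{\sigma>0\}}+\lambda^{-\delta/\gamma}\bigr).
$$
Choosing $\eps$ and then $\lambda$, we obtain $\int_{t'}^T\|(L+\lambda)E(t,t')g\|_{\sigma,\lambda}\dd t\leq\frac12\|g\|_{\sigma,\lambda}$.

By \eqref{eq:E}, the function $E(t,0)g+\int_0^tE(t,t')f(t')\dd t'$ lies in the solution space, with norm controlled by the data. It has initial value $g$, and it solves the damped equation up to an error whose $L^1$ norm in time is at most $\frac12(\|g\|_{\sigma,\lambda}+\int_0^T\|f\|_{\sigma,\lambda}\dd t)$. Steps 2 and 3 of the proof of Theorem~\ref{thm:main}(i) now apply in the present spaces. The bound on $\sup_t\|v(t)\|_\sigma$ follows by integrating $\partial_tv$.
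\end{proof}

\begin{rem}[Pointwise smoothing]\label{rem:JW}
Let $0\leq\vartheta\leq1$, and suppose that the hypotheses of Theorem~\ref{thm:L1} hold with $\sigma+\vartheta$ in place of $\sigma$. The proof gives the same constant on every subinterval of $[0,T]$. Let $v$ solve $Lv=0$ with $v(t')=g\in X^\sigma_x$. For $t>t'$ there is $t_1\in(t',t)$ with $\|v(t_1)\|_{1+\sigma}\leq C(t-t')^{-1}\|g\|_\sigma$. We interpolate with $\|v(t_1)\|_\sigma\leq C\|g\|_\sigma$ by H\"older's inequality and restart at $t_1$. This gives
$$
\|v(t)\|_{\sigma+\vartheta}\leq C(t-t')^{-\vartheta}\|g\|_\sigma .
$$
For $\gamma=2$ and $\vartheta=1/2$, Duhamel's formula yields the estimate of \cite[Theorem~2.1]{JW} for every $s\geq0$ and every uniformly elliptic matrix in $C([0,T];\C\oplus\cB^{s+1})$. The spatially constant parts of the data allowed there are handled by integration in time.
\end{rem}

\section{Limits of the Regularity Theory}\label{sec:sharp}

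\subsection{Dependence on the dimension}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
For (i), expand $(1+\ii\tau)/(\ii\tau+a)=\bigl(1-\ii\bfb\cdot\omega/(1+\ii\tau)\bigr)^{-1}$ in a geometric series. We turn to (ii).

\step{Step 1. A periodic example.}
Let $n$ be the largest even integer with $n\leq d$, and put
$$
g(x):=\frac1n\sum_{j=1}^n\cos x_j,\qquad\Psi(x):=\prod_{j=1}^n(1-2\ii\cos x_j),\qquad
\psi(h):=\frac1{2\pi}\int_0^{2\pi}\ee^{\ii h\cos z}(1-2\ii\cos z)\dd z .
$$
The substitution $z\mapsto z+\pi$ shows that $\psi$ is real, and $\psi(h)=1+h+O(h^2)$. All Fourier coefficients of $\Psi$ have modulus at most one. Hence $\|(1-\ii\beta g)^{-1}\|_0$ is at least the modulus of the mean of $\Psi/(1-\ii\beta g)$ over the torus. Since $(1-\ii\beta g)^{-1}=n\int_0^\infty\ee^{-nh}\ee^{\ii n\beta hg}\dd h$, we find
$$
\|(1-\ii\beta g)^{-1}\|_0\geq I_n:=n\int_0^\infty\bigl(\ee^{-h}\psi(\beta h)\bigr)^n\dd h .
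$$
The integrand is nonnegative because $n$ is even, and $\ee^{-h}\psi(\beta h)=1+(\beta-1)h+O(h^2)$. If $\beta>1$, this function exceeds a constant larger than one on a fixed interval, so $I_n\geq\ee^{c'n}$ for large $n$. If $\beta=1$, integration over $0<h<n^{-1/2}$ gives $I_n\geq c'\sqrt n$ for large $n$.

\step{Step 2. Localization.}
Let $u_d:=\beta g(x)\ee^{-\eps(t^2+|x|^2)}$. Then $\|u_d\|_0\leq\beta$. The frequencies of $g$ satisfy $\rho=1$, so $\limsup_{\eps\to0}\|u_d\|_{1+\sigma}\leq2^{1+\sigma}\beta$. By lower semicontinuity, we can choose $\eps=\eps(d)$ so that
$$
\|u_d\|_{1+\sigma}\leq3^{1+\sigma}\beta,\qquad\|(1-\ii u_d(0,\cdot))^{-1}\|_0\geq I_n/2 .
$$
Taking $t=\tau=0$ and $\omega=(1,0,\dots,0)$ in \eqref{eq:kappa} gives $\kappa(1-\ii u_d\omega_1)\geq I_n/2$. The identity $(1-\ii u_d)^{-1}=(1+\ii u_d)(1+u_d^2)^{-1}$ gives $\kappa(1+u_d^2)\geq I_n/(2+2\beta)$. In both cases $\re a\geq1$, and $\delta,M,\mu$ can be chosen independently of $d$. The result follows from \eqref{eq:converse}.
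\end{proof}

\subsection{Supercritical drift}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Constants here may depend on $d$, $\bfb$, and the fixed exponents, but not on the large parameter $n$. The smooth solution $v$ exists and is unique by the usual energy estimates.

\step{Step 1. Comparison with transport.}
After relabeling coordinates, one of $\pm b_1$ has a positive maximum. For small $\eps>0$, the function $\pm b_1+\eps|x|^2$ then has an interior maximum in a large ball containing $\operatorname{supp}\bfb$. Hence $D^2b_1$ is definite on some closed ball $B$.

Take a real $\phi\in C_c^\infty(\operatorname{int}B)$ with $\|\phi\|_{L^2}=1$, and let $v_0:=\phi\ee^{\ii nx_1}$. Then $\|v_0\|_{\cB^{\alpha'}}\leq Cn^{\alpha'}$. Let $\Phi_t$ be the flow of $\bfb$. The function $u(t):=v_0\circ\Phi_t$ solves $\partial_tu=\bfb\cdot\nabla u$, and
$$
u(t)=\phi_t\,\ee^{\ii n(x_1+t\psi_t)},\qquad\phi_t:=\phi\circ\Phi_t,\qquad\psi_t:=\frac1t\int_0^tb_1\circ\Phi_{t'}\dd t' .
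$$
As $t\to0$, we have $\phi_t\to\phi$ and $\psi_t\to b_1$ in $C^\infty$, and eventually $\operatorname{supp}\phi_t\subset B$. Interpolation between $L^2$ and $H^1$ gives $\|\Delta^{\gamma/2}u(t)\|_{L^2}\leq Cn^\gamma$. The difference $v-u$ solves the equation for $v$ with forcing $\Delta^{\gamma/2}u$ and zero initial value. The $L^2$ energy estimate therefore gives $\|v(t)-u(t)\|_{L^2}\leq Ctn^\gamma$. From now on let $t:=c_0n^{-\gamma}$, with $c_0>0$ small and fixed. For large $n$,
\begin{equation}\label{eq:pair}
\Bigl|\int v(t)\overline{u(t)}\dd x\Bigr|\geq\tfrac12 .
\end{equation}

\step{Step 2. Spreading in frequency.}
Let $m:=nt=c_0n^{1-\gamma}$ and $I(\xi):=\int u(t,x)\ee^{-\ii x\cdot\xi}\dd x$. Expanding the square gives
$$
|I(\xi)|^2\leq\int_{\R^d}\Bigl|\int\phi_t(x+h)\phi_t(x)\ee^{\ii m(\psi_t(x+h)-\psi_t(x))}\dd x\Bigr|\dd h .
$$
The functions $x\mapsto(\psi_t(x+h)-\psi_t(x))/|h|$ have uniformly bounded derivatives of each order. Their gradients are bounded away from zero when $x,x+h\in B$, because $D^2\psi_t$ is uniformly definite on the convex set $B$. After $d+1$ integrations by parts, the inner integral is at most $C(1+m|h|)^{-d-1}$. Thus $|I(\xi)|\leq Cm^{-d/2}$ for all $\xi$.

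If $|\xi|\leq n/2$, the phase $x_1+t\psi_t-x\cdot\xi/n$ has gradient of length at least $1/4$. In that range $|I(\xi)|\leq C_kn^{-k}$ for every $k$. Together, the two bounds give
$$
\sup_\xi\,(1+|\xi|)^{-\alpha}|I(\xi)|\leq Cn^{-\alpha}m^{-d/2}.
$$
By Parseval's identity and \eqref{eq:pair}, $\|v(t)\|_{\cB^\alpha}\geq cn^{\alpha+(1-\gamma)d/2}$. Letting $n\to\infty$ proves the claim.
\end{proof}

\section{Fully Nonlinear Equations}\label{sec:nonlinear}

We use the holomorphic functional calculus in several variables \cite[Chapter~III]{Gamelin} for the algebra $\C\oplus X^0$, whose characters are the evaluations at points of $\R^{d+1}$ and at infinity. It gives the following statement. If $z\in(X^0)^k$ and $U\subset\C^k$ is an open neighborhood of the closure of the range of $z$, then $G(z)\in\C\oplus X^0$ and $\|G(z)\|_0\leq C(z,U)\sup_U|G|$ for every bounded holomorphic $G$ on $U$.

\begin{proof}[Proof of Corollary~\ref{cor:nonlinear}]
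We take $s=0$ and $T=1$, and work in the real subspaces.

\step{Step 1. Linearization.}
Let $z\in(X^0)^k$ be real. The functional calculus and Cauchy's estimates give $\|\partial^\nu F(z)\|_0\leq C\nu!\,\varrho^{-|\nu|}$ for some $C,\varrho>0$ depending on $z$ and $F$. The Taylor series of $F(z+z')$ therefore converges in norm for small $z'\in(X^0)^k$. Also $F(z)\in X^0$, because $F(0)=0$. These expansions pass to restrictions. Thus
$$
\mathcal N:X^1(1)\to X^0(1)\times X_x^1,\qquad\mathcal N(v):=\bigl(\partial_tv-F(\mathbf Dv),\,v(0,\cdot)\bigr),
$$
is continuously differentiable. The first component of $\mathcal N'(w)$ is $\partial_t-\sum_j\partial_jF(\mathbf Dw)m_j(D)$. Its coefficients lie in $\R+X^0(1)$, and it is uniformly elliptic because $\mathbf Dw$ is bounded. It commutes with complex conjugation. By Corollary~\ref{cor:elliptic}, $\mathcal N'(w)$ is an isomorphism of the real spaces for every $w$.

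\step{Step 2. Existence.}
Let $w\in X^1(1)$ solve
$$
\partial_tw-\Delta^{\gamma/2}w=F(\mathbf Dv_0)-\Delta^{\gamma/2}v_0,\qquad w(0,\cdot)=v_0 .
$$
The right side belongs to $X^0(1)$, since $v_0$, regarded as constant in time, belongs to $X^1(1)$. The residual $g:=\partial_tw-F(\mathbf Dw)\in X^0(1)$ vanishes at $t=0$. Choose a real $\phi\in C_c^\infty(\R)$ with $\phi=1$ on $[0,1]$. By \eqref{eq:freeze}, applied to an extension of $g$, we have $\phi(t/h)g\to0$ in $X^0(1)$ as $h\to0$. For small $h$, the inverse function theorem at $w$ gives $v$ with $\mathcal N(v)=(g-\phi(t/h)g,v_0)$. This $v$ solves the problem on $[0,h]$, and we put $T':=h$.

\step{Step 3. Uniqueness.}
Let $v,\tilde v\in X^1(T')$ be real solutions. Their difference has zero initial value and is annihilated by $\partial_t-\sum_jF_jm_j(D)$, where
$$
F_j:=\int_0^1\partial_jF\bigl(\vartheta\mathbf Dv+(1-\vartheta)\mathbf D\tilde v\bigr)\dd\vartheta\in\R+X^0(T').
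$$
This operator is again uniformly elliptic, so Corollary~\ref{cor:elliptic} gives $v=\tilde v$.
\end{proof}

\end{document}
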